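\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diam}{diam}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\bP}{\mathbf\Pi}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bD}{\mathbf\Delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Topological types of hyperspaces of countable compacta}
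\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_n(X)$ be the hyperspace of infinite compacta with at most $n$ accumulation points in a separable metrizable space $X$. We prove that $\A_n(X)$ is homeomorphic to $c_0\subset\R^\w$ if and only if $X$ is a nondegenerate, connected, locally connected Polish space. We give analogous necessary and sufficient conditions for the hyperspaces of compacta with finitely many accumulation points and of all countable compacta. The set $\A_n(\Q)$ is shown to be $D_{2n}(\bP^0_3)$-complete, so the rationals and the irrationals have non-homeomorphic hyperspaces of convergent sequences. These results settle two problems of Banakh, Krupski and Omiljanowski and a question of Garc\'ia-Ferreira and Ortiz-Castillo. We also identify the hyperspace of copies of any given infinite countable compactum in a connected, locally connected Polish space.
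\end{abstract}
\maketitle

\section{Introduction}

Throughout, spaces are separable and metrizable, maps are continuous, $\I=[0,1]$ and $\N=\w\setminus\{0\}$.

We write $\K(X)$ for the Vietoris hyperspace of nonempty compact subsets of $X$, and $\F(X)$ for its subspace of finite sets. By the theorem of Curtis and Schori~\cite{CS}, $\K(X)$ is a Hilbert cube exactly when $X$ is a nondegenerate Peano continuum. We prove theorems of the same form for the following hyperspaces, where $A'$ is the derived set of $A$ and $n\in\N$:
\begin{itemize}
\item $\A_n(X)=\{A\in\K(X):1\le|A'|\le n\}$,
\item $\A_\w(X)=\bigcup_{n\in\N}\A_n(X)$,
\item $\HH(X)=\{A\in\K(X):|A|\le\w\}$ and $\A_{\w+1}(X)=\HH(X)\setminus\F(X)$.
\end{itemize}

The space $\HH(\I)$ was characterized by Cauty~\cite{C}. The hyperspace $\A_1(X)$ of convergent sequences was introduced by Garc\'ia-Ferreira and Ortiz-Castillo~\cite{GO}, and its connectedness properties were studied in~\cite{CMP}. The closest work to ours is that of Banakh, Krupski and Omiljanowski~\cite{BKO}. Their models are $\HH(\I)$ and the spaces
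\begin{align*}
c_0&=\{x\in\R^\w:\lim x_i=0\},\\
\Sigma_4&=\{x\in\I^\w:\forall^\infty j\ \forall^\infty k\ (x_{2^j(2k+1)}=0)\}
\end{align*}
with the product topology. They proved that $\A_n(X)\cong c_0$ if $X$ is an interval or a circle. They also proved that $\A_\w(X)\cong\Sigma_4$ and $\A_{\w+1}(X)\cong\HH(X)\cong\HH(\I)$ if $X$ is a nondegenerate, connected, locally connected Polish space which is locally compact or nowhere locally compact; their Theorem 8.4 covers certain dense $F_\sigma$-subsets of such spaces as well. Two problems were left open: for which other $X$ is $\A_n(X)$ an $F_{\sigma\delta}$-absorber, and is $\A_1(\Q)$ an absolute $F_{\sigma\delta}$?

Our main result, Theorem~\ref{t:main}, determines all spaces $X$ for which these homeomorphisms exist. Each of them forces $X$ to be nondegenerate, connected and locally path-connected, and for such $X$
\begin{align*}
\A_n(X)\cong c_0&\iff X\text{ is Polish},\\
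\A_\w(X)\cong\Sigma_4&\iff X\text{ is an absolute }F_{\sigma\delta}\text{ and }G_{\delta\sigma},\\
\A_{\w+1}(X)\cong\HH(\I)\iff\HH(X)\cong\HH(\I)&\iff X\text{ is coanalytic}.
\end{align*}
In particular, $\A_n(X)\cong c_0$ for every nondegenerate Peano continuum $X$.

Necessity in the first line depends on the second problem, which we solve in Section~\ref{s:Borel}. The upper bound $D_{2n}(\bP^0_3)$ for $\A_n(\Q)$, found in~\cite{BKO}, turns out to be exact. Hence the spaces
$$\A_1(\R\setminus\Q),\ \A_1(\Q),\ \A_2(\Q),\ \A_3(\Q),\ \dots$$
are pairwise non-homeomorphic. For the first two, this answers a question from~\cite{GO} in the negative.

For sufficiency, two earlier methods are unavailable. The semilattice method of~\cite{B} does not apply, because $\A_n(X)$ is not closed under unions. The method of~\cite{BKO} for $\A_n(\I)$ selects a point continuously from each finite set, which is impossible in general. We use many local selections instead and attach a compactum at each of them, replacing all but the first of these compacta by finite approximations.

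The same construction applies to single homeomorphism types. Their exact Borel classes were recently computed by C\'uth, Dole\v zal, Kurka and Rondo\v s~\cite{CDKR}, who improved results of Cenzer and Mauldin~\cite{CM}. In Section~\ref{s:types} we find their topological types. Section~\ref{s:pointed} treats compacta containing prescribed points and removes the assumption on the order of a point made in~\cite{BKO}.

\section{Exact Borel complexity of $\A_n(X)$ and $\A_\w(X)$}\label{s:Borel}

Our reference for descriptive set theory is~\cite{Ke}. For $\nu\ge3$, the class $D_{2n}(\bP^0_\nu)$ consists of the sets $\bigcup_{k=1}^n(E_{2k}\setminus E_{2k-1})$, where $E_1\subset\dots\subset E_{2n}$ are in $\bP^0_\nu$. No such class is self-dual, and $D_{2n+2}(\bP^0_\nu)$ contains both $D_{2n}(\bP^0_\nu)$ and its dual~\cite[22.E]{Ke}. A space belongs to a class if it does so as a subset of a metrizable compactification. For the classes used here the choice of compactification is irrelevant, by Lavrentiev's theorem.

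Let $\sC$ be the Cantor set of all subsets of $\N$, and let $\sQ\cong\Q$ be the set of finite ones. A subset of a Polish space $M$ is \emph{$\mathbf\Gamma$-hard} if every $\mathbf\Gamma$-subset of $\sC$ is its preimage under a map $\sC\to M$. It is \emph{$\mathbf\Gamma$-complete} if it also belongs to $\mathbf\Gamma$. We use two classical theorems:
\begin{itemize}
\item (Hurewicz) a coanalytic space which is not Polish contains a closed copy of $\Q$~\cite[21.18]{Ke};
\item (Wadge) a Borel set which is not $\bS^0_3$ is $\bP^0_3$-hard, and dually~\cite[22.10, 24.20]{Ke}.
\end{itemize}

\begin{fact}\label{f:dec}
Let $\nu\ge2$. In a Polish space, every $\bS^0_{\nu+1}$-set is a disjoint union of countably many $\bP^0_\nu$-sets. Every $\bP^0_{\nu+2}$-set has the form $\{x:\exists^\infty k\ (x\in G_k)\}$ with $G_k\in\bP^0_\nu$.
\end{fact}

\begin{proof}
If $E_j\in\bP^0_\nu$, then $E_j\setminus\bigcup_{i<j}E_i$ is the intersection of a $\bP^0_\nu$-set and a $\bS^0_\nu$-set, and the latter is a disjoint union of countably many $\bD^0_\nu$-sets. This proves the first claim. For the second, write the set as a decreasing intersection of $\bS^0_{\nu+1}$-sets, decompose each of them, and list all the pieces.
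\end{proof}

By~\cite[Theorem 2.1]{BKO}, $\A_n(X)\in\bP^0_3$ for Polish $X$, and $\A_n(X)\in D_{2n}(\bP^0_3)$ for $\sigma$-compact $X$. We need two more upper bounds.

\begin{lemma}\label{l:upper}
Let $M$ be compact and $X\subset M$.
\begin{enumerate}
\item If $X\in\bP^0_3$, then $\{A\in\K(M):A\setminus A'\subset X\}\in\bP^0_3$.
\item If $X\in\bP^0_2$, then $\{A\in\K(M):A'\subset X\}\in\bP^0_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For open $U$, the condition $|A\cap U|\le k$ is closed.

(1) The set $\{A:|A\cap U|=1\}$ is locally closed, and on it the point $p_U(A)$ of $A\cap U$ depends continuously on $A$. The complement of our set is $\bigcup_Up_U^{-1}(M\setminus X)$, where $U$ runs over a countable base.

(2) For open $W$, we have $A'\subset W$ if and only if, for some $k$, at most $k$ points of $A$ are at distance less than $1/k$ from $M\setminus W$. This is an $F_\sigma$-condition, and $X$ is a countable intersection of open sets.
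\end{proof}

The lower bounds come from the following construction, a version of the movable markers and true stages of computability theory. For $m=(m_k)\in\w^\N$ put $s_0(m)=\emptyset$ and
$$s_k(m)=\{k\}\cup\{\text{the $m_k$ least elements of }s_{k-1}(m)\}.$$
If $s_{k-1}(m)$ has fewer than $m_k$ elements, all of them are kept. The sets $s_k(m)$ are distinct. A number which has been removed never returns, so they converge to some $z(m)\in\sC$. Thus
$$\kappa(m)=\{s_k(m):k\in\w\}\cup\{z(m)\}$$
is a compactum with $\kappa(m)'=\{z(m)\}$.

\begin{lemma}\label{l:stack}
\begin{enumerate}
\item The function $\kappa:\w^\N\to\K(\sC)$ is continuous.
\item If $j$ is the $r$-th element of $z(m)$, then $m_k\ge r$ for all $k>j$.
\item The set $z(m)$ is infinite if and only if $m_k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $k$, a nonempty initial segment of $s_k(m)$ with maximum $i$ equals $s_i(m)$. Hence the traces on $\{1,\dots,j\}$ of the members of $\kappa(m)$ are exactly $s_0(m),\dots,s_j(m)$. These depend only on $m_1,\dots,m_j$.

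(2) While $j$ is kept, so are all elements below it. Thus $j$ is the $r$-th element of $s_k(m)$ for all $k\ge j$, and keeping it at step $k>j$ requires $m_k\ge r$.

(3) One implication follows from (2). If $m_k\ge r$ for all large $k$, then $s_k(m)$ eventually has at least $r$ elements, and its $r$ least elements are then never removed.
\end{proof}

\begin{theorem}\label{t:Q}
For every $n\in\N$, the set $\A_n(\sQ)$ is $D_{2n}(\bP^0_3)$-complete in $\K(\sC)$.
\end{theorem}

\begin{proof}
Only hardness needs a proof. Put $\A_0(\sQ)=\emptyset$, and let $E_1\subset\dots\subset E_{2n}$ be $\bP^0_3$-subsets of $\sC$. By induction on $n\ge0$ we construct a map $\lambda:\sC\to\K(\sC)$, whose values are infinite sets, such that
$$\lambda^{-1}(\A_n(\sQ))=\bigcup_{k=1}^n(E_{2k}\setminus E_{2k-1}).$$
For $n=0$ a constant map will do. Let $n\ge1$, and let $\lambda^*$ be the map obtained for $E_3\subset\dots\subset E_{2n}$. Since $(\sC^2,\sQ^2)\cong(\sC,\sQ)$, we may construct $\lambda$ with values in $\K(\sC^2)$.

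The set of sequences tending to infinity is $\bP^0_3$-complete~\cite[23.2]{Ke}. So there is a map $m:\sC\to\w^\N$ such that $z(m(x))$ is infinite exactly for $x\in E_1$. Write $\sC\setminus E_2$ as a disjoint union of $G_\delta$-sets $G_k$, $k\in\N$. Choose maps $y_k:\sC\to\sC$ such that $y_k(x)\subset\{j:j>k\}$ and $y_k(x)$ is infinite exactly for $x\in G_k$.

For $y,u\in\sC$, let $y*u$ consist of the $i$-th elements of $y$, for those $i\in u$ for which they exist. This operation is jointly continuous. If $y$ is infinite, then $u\mapsto y*u$ is an embedding, and $y*u\in\sQ$ exactly when $u\in\sQ$. If $y$ is finite, its range is a finite subset of $\sQ$. Define
\begin{align*}
\lambda_k(x)&=\bigl\{\bigl(s_k(m(x)),\ \{k\}\cup(y_k(x)*u)\bigr):u\in\lambda^*(x)\bigr\},\\
\lambda(x)&=\bigl(\kappa(m(x))\times\{\emptyset\}\bigr)\cup\bigcup_{k\in\N}\lambda_k(x).
\end{align*}
The distance between $\lambda_k(x)$ and $\{(s_k(m(x)),\emptyset)\}$ tends to $0$ uniformly in $x$. Hence $\lambda(x)$ is compact, $\lambda$ is continuous, and $\lambda(x)'$ is the disjoint union of $\{(z(m(x)),\emptyset)\}$ and the sets $\lambda_k(x)'$.

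If $x\in E_1$, then $\lambda(x)\not\subset\sQ^2$. If $x\in E_2\setminus E_1$, then $z(m(x))\in\sQ$ and all $\lambda_k(x)$ are finite subsets of $\sQ^2$, so $\lambda(x)\in\A_1(\sQ^2)$. Finally, let $x\notin E_2$. Then $z(m(x))\in\sQ$, and $x\in G_k$ for exactly one $k$. Thus $|\lambda(x)'|=1+|\lambda^*(x)'|$, and $\lambda(x)\subset\sQ^2$ if and only if $\lambda^*(x)\subset\sQ$. So in this case $\lambda(x)\in\A_n(\sQ^2)$ if and only if $\lambda^*(x)\in\A_{n-1}(\sQ)$.
\end{proof}

\begin{lemma}\label{l:P4}
Let $E\subset\sC$ be a $\bP^0_4$-set, and let $\mathbf\Gamma$ be $\bS^0_3$ or $\bP^0_3$. There are a Cantor set $T$, a $\mathbf\Gamma$-set $P\subset T$ and a map $\mu:\sC\to\A_1(T)$ such that $\mu(x)\subset P$ if and only if $x\in E$.
\end{lemma}

\begin{proof}
For $\mathbf\Gamma=\bS^0_3$, write $E=\bigcap_kE_k$ with $E_k\in\bS^0_3$. Take $T=\sC\times[0,\w]$, $P=(\sC\times\{\w\})\cup\bigcup_k(E_k\times\{k\})$ and $\mu(x)=\{x\}\times[0,\w]$.

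Let $\mathbf\Gamma=\bP^0_3$. The set $E$ has the form $\bigcap_a\bigcup_b\bigcap_cU_{a,b,c}$ with open sets $U_{a,b,c}$. After reindexing them as $U_r$, $r\in\w$, we obtain a $\bP^0_3$-set $R\subset2^\w$ such that
$$x\in E\iff\{r:x\in U_r\}\in R.$$
Partition $\N$ into infinite sets $N_r$, and write $U_r$ as a disjoint union of clopen, possibly empty, sets $V_k$, $k\in N_r$. For $k\in N_r$, put $m_k(x)=r$ if $x\in V_k$, and $m_k(x)=k$ otherwise. The sequence $m(x)$ depends continuously on $x$ and takes each value at most twice. So $z(m(x))$ is infinite.

For an infinite set $y=\{y_0<y_1<\cdots\}\subset\N$, let
$$J(x,y)=\{r:x\in V_k\text{ for some }k\in N_r\text{ with }k\le y_r\}.$$
The function $J$ is continuous on $\sC\times(\sC\setminus\sQ)$. By Lemma~\ref{l:stack}(2),
$$J(x,z(m(x)))=\{r:x\in U_r\}.$$
Take $T=\sC^2$, $P=(\sC\times\sQ)\cup J^{-1}(R)$ and $\mu(x)=\{x\}\times\kappa(m(x))$.
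\end{proof}

\begin{theorem}\label{t:class}
For every space $X$ and every $n\in\N$,
\begin{enumerate}
\item $\A_n(X)\in\bP^0_3$ if and only if $X$ is Polish;
\item $\A_\w(X)\in\bS^0_4$ if and only if $X\in\bD^0_3$;
\item each of $\A_{\w+1}(X)$ and $\HH(X)$ is coanalytic if and only if $X$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ is not discrete. Fix $S\in\A_1(X)$ and a compactification $M$ of $X$. The preimage of each of our hyperspaces under the map $M\to\K(M)$, $x\mapsto S\cup\{x\}$, is $X$. So if the hyperspace is Borel or coanalytic, then so is $X$.

(1) If $X$ is Borel but not Polish, then it contains a closed copy of $\Q$. Hence $\A_n(X)$ contains a closed copy of $\A_n(\Q)$, which is not in $\bP^0_3$ by Theorem~\ref{t:Q}. The converse was recalled above.

(2) If $X\in\bD^0_3$, write $X$ as an increasing union of $G_\delta$-sets $G_j$. Then
$$\A_\w(X)=\bigcup_{j\in\N}\{A\in\A_j(M):A'\subset G_j,\ A\setminus A'\subset X\},$$
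which is in $\bS^0_4$ by Lemma~\ref{l:upper}. If $X$ is Borel but not in $\bD^0_3$, then it is $\mathbf\Gamma$-hard for $\mathbf\Gamma=\bS^0_3$ or for $\mathbf\Gamma=\bP^0_3$. Apply Lemma~\ref{l:P4} to a set $E\in\bP^0_4\setminus\bS^0_4$, and choose a map $h:T\to M$ with $h^{-1}(X)=P$. The set $S\cup h(\mu(x))$ always belongs to $\A_2(M)$, and it lies in $X$ exactly when $x\in E$. Thus $\A_\w(X)\notin\bS^0_4$.

(3) If $X$ is coanalytic, then so are $\K(X)$ and $\HH(M)$~\cite[33.5, 27.5]{Ke}, while $\F(M)$ is $\sigma$-compact.
\end{proof}

\section{Hyperspaces of 0-dimensional spaces}

Put $S_4=\Sigma_4\cap\{0,1\}^\w$. We use Steel's theorem~\cite[Theorem 2]{S} in the following form. Let $\mathbf\Gamma$ be a class of Borel sets closed under continuous preimages, under intersections with $G_\delta$-sets and under unions with $F_\sigma$-sets. Call a subset of a Cantor set \emph{everywhere properly} $\mathbf\Gamma$ if its trace on every nonempty clopen set is in $\mathbf\Gamma$ but not in the dual class. Then any two meager, everywhere properly $\mathbf\Gamma$ sets are homeomorphic.

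\begin{theorem}\label{t:zero}
The spaces $\A_n(\Q)$, $n\in\N$, are pairwise non-homeomorphic, and none of them is homeomorphic to any $\A_k(\R\setminus\Q)$, $k\in\N$. If $X$ is nonempty, 0-dimensional and dense-in-itself, then
\begin{enumerate}
\item $\A_n(X)\cong\Q^\w$ if and only if $X$ is Polish;
\item $\A_\w(X)\cong S_4$ if and only if $X\in\bD^0_3$;
\item for $\sigma$-compact $X$, $\A_n(X)\cong\A_n(\Q)$ if and only if $X$ is nowhere locally compact.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{t:Q}, and necessity in (1) and (2) from Theorem~\ref{t:class}. Sufficiency in (1) is~\cite[Theorem 3.5]{BKO}.

Embed $X$ densely in a Cantor set $T$. Then $\A_n(X)$ and $\A_\w(X)$ are dense in the Cantor set $\K(T)$. They are meager, and $\A_\w(X)$ is nowhere $\bP^0_4$~\cite[Lemma 3.4, Theorem 2.3]{BKO}. So Theorem~\ref{t:class} and Steel's theorem give sufficiency in (2).

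For (3), let $X$ be $\sigma$-compact and nowhere locally compact. Consider a basic set $\langle U_1,\dots,U_k\rangle\subset\K(T)$, where the $U_i$ are disjoint, nonempty and clopen. The space $U_1\cap X$ is meager in itself, so it contains a closed copy $Q$ of $\Q$. Pick $u_i\in U_i\cap X$. The map $A\mapsto A\cup\{u_2,\dots,u_k\}$ embeds $\A_n(Q)$ as a closed subset of $\A_n(X)\cap\langle U_1,\dots,U_k\rangle$. Hence $\A_n(X)$ is everywhere properly $D_{2n}(\bP^0_3)$. The same holds for $\A_n(\Q)$, and Steel's theorem applies. Conversely, if $X$ has a nonempty compact open subset $U$, then $\A_n(U)$ is a nonempty open $\bP^0_3$-subspace of $\A_n(X)$. We have just seen that $\A_n(\Q)$ has no such subspace.
\end{proof}

\section{Preliminaries on absorbing sets}

We follow~\cite{BRZ}. A subset $Y$ of a space $M$ is \emph{homotopy dense} if there is a homotopy $h:M\times\I\to M$ with $h_0=\mathrm{id}$ and $h_t(M)\subset Y$ for $t>0$. In that case every map into $M$ can be approximated by maps into $Y$, within any positive continuous function on its domain. If $M$ is an AR, then so is $Y$.

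A closed subset $Z$ of an ANR $M$ is a \emph{$Z$-set} if $M\setminus Z$ is homotopy dense. Equivalently, every map $\I^\w\to M$ can be uniformly approximated by maps missing $Z$. It follows that $Z\cap Y$ is a $Z$-set in $Y$ for every homotopy dense $Y\subset M$. A \emph{$Z$-embedding} is an embedding onto a $Z$-set.

A space $Y$ has \emph{SDAP} if, for each open cover $\mathcal U$ of $Y$, every map $\bigoplus_{l\in\N}\I^l\to Y$ is $\mathcal U$-close to a map under which the images of the cubes form a discrete family.

Let $\C$ be one of the classes $\bP^0_\nu$, $\bS^0_\nu$, $D_2(\bP^0_\nu)$ with $\nu\ge3$, or the class $\bP^1_1$. A space $Y$ is \emph{strongly $\C$-universal} if the following holds. For $C\in\C$, closed $B\subset C$ and an open cover $\mathcal U$ of $Y$, every map $f:C\to Y$ which is a $Z$-embedding on $B$ is $\mathcal U$-close to a $Z$-embedding equal to $f$ on $B$. A strongly $\C$-universal ANR with SDAP is \emph{$\C$-absorbing} if it is a countable union of $Z$-sets belonging to $\C$.

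Let $K$ be compact, $C\subset K$ and $Y\subset M$. The pair $(M,Y)$ is \emph{strongly $(K,C)$-universal} if the following holds for each closed $B\subset K$. Every map $f:K\to M$ which is a $Z$-embedding on $B$ and satisfies $B\cap f^{-1}(Y)=B\cap C$ can be uniformly approximated by $Z$-embeddings $g$ with $g|B=f|B$ and $g^{-1}(Y)=C$. The pair is \emph{strongly $\vec\C$-universal} if this is true for all such $(K,C)$ with $C\in\C$.

\begin{fact}[{\cite{CuN}; see also \cite[Lemma 7.2]{BKO}}]\label{f:CuN}
If $X$ is connected and locally path-connected, then $\F(X)$ and $\K(X)$ are AR's, and $\F(X)$ is homotopy dense in $\K(X)$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.1]{BC}}]\label{f:BC}
Let $Y$ be a homotopy dense subset of an ANR $M$, and let $Y$ have SDAP. If $(M,Y)$ is strongly $\vec\C$-universal, then $Y$ is strongly $\C$-universal.
\end{fact}

\begin{fact}[\cite{BM,BGM}]\label{f:unique}
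Two $\C$-absorbing AR's are homeomorphic. Two strongly $\vec\C$-universal pairs $(M_i,Y_i)$ are homeomorphic if each $M_i$ is a Hilbert cube and each $Y_i\in\C$ is covered by countably many $Z$-sets of $M_i$.
\end{fact}

The space $c_0$ is a $\bP^0_3$-absorbing AR~\cite{DMM}, and $\Sigma_4$ is a $\bS^0_4$-absorbing AR~\cite[Corollary 6.4]{BKO}. By~\cite{C}, every coanalytic subset of a compactum $K$ is the preimage of $\HH(\I)$ under a map $K\to\K(\I)$.

\section{AR and approximation properties}\label{s:AR}

Except in Proposition~\ref{p:converse}, the space $X$ in this section is nondegenerate, connected and locally path-connected. We give it a metric $d$ with $\diam X>2$. The Hausdorff metric is denoted by $d_H$, and $B[a,r]$ is a closed ball.

Let $\PP$ be a class of countable compacta which is closed under homeomorphisms and has an infinite member. Put $\PP(X)=\PP\cap\K(X)$. All the hyperspaces from the Introduction have this form. Adding finitely many points to an infinite countable compactum does not change its topological type. Hence
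\begin{equation}\label{e:finite}
A\cup F\in\PP\iff A\in\PP\qquad\text{for infinite }A\in\K(X)\text{ and finite }F\subset X.
\end{equation}

The first lemma replaces a global selection by local ones.

\begin{lemma}\label{l:anchor}
Let $f:Y\to\K(X)$ and $\e:Y\to(0,1]$ be maps. There are a map $\Phi:Y\to\F(X)$ and a finite or infinite sequence of maps $\beta_i:Y\to\I$, numbers $\e_i>0$ and pairwise disjoint sets $F_i\in\F(X)$ such that
\begin{enumerate}
\item $d_H(\Phi(y),f(y))<\e(y)$ for all $y$;
\item the sets $\{\beta_i>0\}$ are nonempty and form a locally finite family, and $\max_i\beta_i\equiv1$;
\item if $\beta_i(y)>0$, then $F_i\subset\Phi(y)$, $d_H(F_i,f(y))<\e(y)$ and $\e_i\le\e(y)\le2\e_i$;
\item every point of $F_i$ is within $\e_i$ of another point of $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f_0:Y\to\F(X)$ with $d_H(f_0,f)<\e/4$. The AR $\F(X)$ is locally contractible. So there are a countable, locally finite open cover $\{V_i\}$ of $Y$, numbers $\e_i>0$ and open sets $W_i\supset f_0(V_i)$ in $\F(X)$ such that $\e_i\le\e\le2\e_i$ on $V_i$, and $W_i$ is contractible in a subset of $\F(X)$ of diameter at most $\e_i/2$.

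Shrinking the cover, choose maps $\alpha_i,\beta_i:Y\to\I$ such that the closed support of $\alpha_i$ lies in $V_i$, $\alpha_i=1$ on $\{\beta_i>0\}$, and $\max_i\beta_i\equiv1$. Discard the indices with $\beta_i\equiv0$. Since $X$ has no isolated points, we can inductively choose pairwise disjoint sets $F_i\in W_i$ satisfying (4). Following the contraction of $W_i$ by the reversed track of $F_i$, we get a homotopy $h_i:W_i\times\I\to\F(X)$ with
$$h_i(A,0)=A,\qquad h_i(A,1)=F_i,\qquad d_H(h_i(A,t),A)\le\e_i/2.$$
Put
$$\Phi(y)=f_0(y)\cup\bigcup_{i:\,y\in V_i}h_i(f_0(y),\alpha_i(y)).$$
The $i$-th term equals $f_0(y)$ off the support of $\alpha_i$, so $\Phi$ is continuous. Each term is within $\e(y)/2$ of $f_0(y)$, which gives (1) and (3).
\end{proof}

With the data of Lemma~\ref{l:anchor}, fix points $a_i\in F_i$. Suppose that $T_i:Y\to\K(B[a_i,\e_i])$ are maps with $T_i(y)=\{a_i\}$ whenever $\beta_i(y)=0$. Then
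\begin{equation}\label{e:graft}
g(y)=\Phi(y)\cup\bigcup_{i:\,\beta_i(y)>0}T_i(y)
\end{equation}
is continuous, and $d_H(g,f)<2\e$. Indeed, $a_i\in\Phi(y)$ on the closure of $\{\beta_i>0\}$. So the function equal to $\Phi\cup T_i$ on this closure and to $\Phi$ on $\{\beta_i=0\}$ is well defined and continuous. Locally, $g$ is a finite union of such functions. The estimate follows from (1) and (3).

For $s,t\in\I$ put
$$e_s(t)=\min\{t,\ s(1+t)/2\}.$$
Then $e_0\equiv0$. For $s>0$, the map $e_s$ is an increasing embedding of $\I$ into $[0,s]$ which is the identity on $[0,s/2]$.

\begin{lemma}\label{l:graft}
In the above setting, let $\gamma_i:\I\to B[a_i,\e_i]$ be embeddings with $\gamma_i(0)=a_i$, and let $\xi:Y\to\K(\I)$ be a map. There is a map $g:Y\to\K(X)$ with $d_H(g,f)<2\e$ such that each $g(y)$ is the union of a finite set and the set
$$\gamma_i\bigl(e_{\beta_i(y)}(\xi(y))\bigr),$$
where $i=i(y)$ is the least index with $\beta_i(y)>0$.
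\end{lemma}

\begin{proof}
Let $R:\K(\I)\times\I\to\K(\I)$ be a homotopy with $R(A,0)=A$ and $R(A,t)$ finite for $t>0$. Put $\tau_i=\max_{j<i}\beta_j$, where the empty maximum is $0$. Apply~\eqref{e:graft} to
$$T_i(y)=\gamma_i\bigl(e_{\beta_i(y)}\bigl(R(\xi(y),\tau_i(y))\bigr)\bigr).$$
We have $\tau_i(y)=0$ for $i=i(y)$, while $\tau_i(y)>0$ for $i>i(y)$.
\end{proof}

As in~\cite{C}, we cover the compacta having an isolated point by the closed sets
$$Z_k=\{A\in\K(X):\exists a\in A\ \forall b\in A\setminus\{a\}\ \ d(a,b)\ge1/k\},\qquad k\in\N.$$

\begin{theorem}\label{t:AR}
\begin{enumerate}
\item $\PP(X)\setminus\F(X)$ is homotopy dense in $\K(X)$. In particular, $\PP(X)$ is an AR.
\item The sets $Z_k$ are $Z$-sets in $\K(X)$, and they cover $\PP(X)$.
\item $\PP(X)$ has SDAP.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{l:graft} with $Y=\K(X)\times(0,1]$, $f(A,t)=A$ and $\e(A,t)=t$. Let $\xi$ be constant, with an infinite member of $\PP(\I)$ as its value. By~\eqref{e:finite}, the values of $g$ are infinite members of $\PP(X)$. The formula $g(A,0)=A$ extends $g$ to the required homotopy.

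(2) Apply Lemma~\ref{l:anchor} to a map $f:\I^\w\to\K(X)$ and a constant $\e\le1/(3k)$. Let $u\in\Phi(y)$ and $\beta_i(y)>0$. Then $d_H(\Phi(y),F_i)<2\e$, so two distinct points of $F_i\subset\Phi(y)$ are at distance less than $3\e$ from $u$. Hence $\Phi$ misses $Z_k$. The covering assertion holds because every nonempty countable compactum has an isolated point.

(3) Let $f:\bigoplus_l\I^l\to\PP(X)$ be a map, and let $\mathcal U$ be an open cover of $\PP(X)$. Choose a 1-Lipschitz function $\delta:\PP(X)\to(0,1]$ such that the open $\delta(A)$-ball about each $A$ in $\PP(X)$ lies in a member of $\mathcal U$. Put $\e=\frac13\,\delta\circ f$.

Fix $l$ and apply Lemma~\ref{l:anchor} on $\I^l$. Since $X$ is path-connected and $\diam X>2$, there are paths $p_i:\I\to B[a_i,\e_i]$ with $p_i(0)=a_i$ and $d(a_i,p_i(1))=\e_i$. Choose finite sets $L_i\subset\I$, containing $0$ and $1$, such that $p_i(L_i)$ is a $1/l$-chain. This means that its points can be listed with consecutive distances less than $1/l$. Formula~\eqref{e:graft} with $T_i(y)=p_i(\beta_i(y)L_i)$ gives a map $\Psi_l:\I^l\to\F(X)$ with $d_H(\Psi_l,f)<2\e$. As $\max_i\beta_i\equiv1$, every $\Psi_l(y)$ contains a $1/l$-chain of diameter at least $\e(y)/2$.

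By (1), we can successively choose maps $g_l:\I^l\to\PP(X)\setminus\F(X)$ with $d_H(g_l,\Psi_l)<\min\{\e,1/l\}$. Their images can be made pairwise disjoint, because the compactum $\Psi_l(\I^l)\subset\F(X)$ misses the compactum $\bigcup_{j<l}g_j(\I^j)$. The map $g=\bigoplus_lg_l$ satisfies $d_H(g,f)<\delta\circ f$, so it is $\mathcal U$-close to $f$.

It remains to show that the family $\{g_l(\I^l)\}$ is locally finite. Otherwise there are $l_j\to\infty$ and $y_j\in\I^{l_j}$ with $g(y_j)\to A\in\PP(X)$. Then $\Psi_{l_j}(y_j)\to A$. Moreover, $\delta(g(y_j))\le2\delta(f(y_j))=6\e(y_j)$, so the numbers $\e(y_j)$ are bounded away from $0$. The chains contained in the sets $\Psi_{l_j}(y_j)$ lie in the compactum $A\cup\bigcup_j\Psi_{l_j}(y_j)$. A subsequence of them converges to a nondegenerate continuum contained in $A$. This is impossible, since $A$ is countable.
\end{proof}

For $\A_1(X)$, the following converse is contained in~\cite{CMP}. We use a lifting theorem stated in Section 1 of that paper: if $t\mapsto A_t$ is a path in $\K(X)$ consisting of 0-dimensional sets and $x\in A_0$, then there is a path $p$ in $X$ with $p(0)=x$ and $p(t)\in A_t$ for all $t$.

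\begin{proposition}\label{p:converse}
Let $X$ be any space, and let $\A$ be $\A_n(X)$, $\A_\w(X)$, $\A_{\w+1}(X)$ or $\HH(X)$. If $\A$ is an AR with more than one point, then $X$ is nondegenerate, connected and locally path-connected.
\end{proposition}

\begin{proof}
If $X$ were discrete, $\A$ would be discrete. So $X$ has a non-isolated point. If a proper clopen set $U$ contained this point, then $\A\cap\K(U)$ would be a nonempty proper clopen subset of $\A$. Hence $X$ is connected and has no isolated points.

Let $x\in X$. Choose $S\in\A_1(X)$ with $x\notin S$, and let $U$ be any open neighborhood of $x$ with $\overline U\cap S=\emptyset$. Put $W=U\cup(X\setminus\overline U)$. Since $\A$ is locally path-connected, for all $y\in U$ near $x$ there is a path in $\A\cap\K(W)$ from $S\cup\{x\}$ to $S\cup\{y\}$. Its lift starting at $x$ stays in $W$, hence in $U$, and so it ends at $y$.
\end{proof}

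\section{Universality and the main characterization}\label{s:main}

Let $u_j:\I\to[2^{-2j-1},2^{-2j}]$, $j\in\w$, be affine homeomorphisms. Their images are pairwise disjoint. Fix a function $\sigma:\w\to\w$ taking every value infinitely often. For a compactum $K\subset\I^\w$ and maps $\eta_k:K\to\K(\I)$, $k\in\w$, define their \emph{coded sum} $\xi:K\to\K(\I)$ by
$$\xi(x)=\{0\}\cup\bigcup_{k\in\w}u_{2k}(\eta_k(x))\cup\{u_{2k+1}(x_{\sigma(k)}):k\in\w\}.$$
It is continuous, and
\begin{equation}\label{e:count}
|\xi(x)'|=1+\sum_k|\eta_k(x)'|.
\end{equation}
The last part of $\xi(x)$ records $x$ in every neighborhood of $0$. This device of repeating coordinates comes from~\cite[Section 11]{BKO}. The outline of the next proof follows~\cite{GM}.

\begin{theorem}\label{t:univ}
Let $X$ and $\PP$ be as in Section~\ref{s:AR}, let $\xi:K\to\K(\I)$ be a coded sum, and put $C=\xi^{-1}(\PP(\I))$. Then $(\K(X),\PP(X))$ is strongly $(K,C)$-universal.
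\end{theorem}

\begin{proof}
Let $B\subset K$ be closed. Let $f:K\to\K(X)$ be a $Z$-embedding on $B$ with $B\cap f^{-1}(\PP(X))=B\cap C$, and let $0<r<1$. Put $Y=K\setminus B$. The complement of $f(B)$ is homotopy dense. So, after an arbitrarily small change of $f$ on $Y$, we may assume that $f(Y)\cap f(B)=\emptyset$. Put
$$\rho(x)=\min\{r,\ d_H(f(x),f(B))\},$$
with $\rho\equiv r$ if $B=\emptyset$. Apply Lemma~\ref{l:anchor} to $f|Y$ and $\e=\rho/8$, and pick $a_i\in F_i$. These points are distinct.

For $c>0$, the set $\{y\in Y:\e(y)\ge c\}$ is compact. By local finiteness, only finitely many $i$ have $\e_i\ge c$. We can therefore choose embeddings $\gamma_i:\I\to B[a_i,\e_i]$ with $\gamma_i(0)=a_i$ and
$$\diam\gamma_i(\I)<\tfrac12d(a_i,a_j)\quad\text{whenever }j\ne i\text{ and }\e_j\ge\e_i/4.$$
Consequently,
\begin{equation}\label{e:disjoint}
\gamma_i(\I)\cap\gamma_j(\I)=\emptyset\quad\text{if }i\ne j\text{ and }1/4\le\e_i/\e_j\le4.
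\end{equation}
Let $g$ be the map given by Lemma~\ref{l:graft} on $Y$, and put $g=f$ on $B$. Since $d_H(g,f)<\rho/4$ on $Y$, the function $g$ is continuous, it is $r$-close to $f$, and $g(Y)\cap f(B)=\emptyset$. For $y\in Y$, the set $g(y)$ is a copy of the infinite compactum $\xi(y)$ with finitely many points added. So $g^{-1}(\PP(X))=C$ by~\eqref{e:finite}.

To see that $g$ is injective, suppose that $x,y\in Y$ and $g(x)=g(y)$. Then
$$|\rho(x)-\rho(y)|\le d_H(f(x),f(y))<\tfrac14(\rho(x)+\rho(y)),$$
so $1/2\le\e(x)/\e(y)\le2$. For $i=i(x)$ and $j=i(y)$, Lemma~\ref{l:anchor}(3) gives $1/4\le\e_i/\e_j\le4$. Put $s=\beta_i(x)$ and $t=\beta_j(y)$. The infinite sets $\gamma_i(e_s(\xi(x)))$ and $\gamma_j(e_t(\xi(y)))$ have finite symmetric difference. Hence $i=j$ by~\eqref{e:disjoint}, and $e_s(\xi(x))$ and $e_t(\xi(y))$ have finite symmetric difference. Near $0$, these two sets coincide with $\xi(x)$ and $\xi(y)$, respectively. Thus $x_{\sigma(k)}=y_{\sigma(k)}$ for all large $k$, and $x=y$.

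Finally, $g(K)$ is a $Z$-set. A map $\I^\w\to\K(X)$ can first be pushed off the $Z$-set $f(B)$. It can then be pushed into $\F(X)$ by a move so small that it still misses $f(B)$. The resulting map misses $g(Y)$ too, because $g(Y)$ consists of infinite sets.
\end{proof}

Theorems~\ref{t:AR} and~\ref{t:univ}, together with Fact~\ref{f:BC}, give a criterion.

\begin{corollary}\label{c:crit}
Let $X$ and $\PP$ be as in Section~\ref{s:AR}, with $\PP(X)\in\C$. Suppose that for every compactum $K\subset\I^\w$ and every $C\subset K$ in $\C$ there is a coded sum $\xi$ with $C=\xi^{-1}(\PP(\I))$. Then $(\K(X),\PP(X))$ is strongly $\vec\C$-universal, and $\PP(X)$ is a $\C$-absorbing AR.
\end{corollary}

\begin{lemma}\label{l:Gdelta}
For every $G_\delta$-subset $G$ of a compactum $K$ there is a map $\eta:K\to\K(\I)$ such that $|\eta(x)'|=1$ for $x\in G$, and $\eta(x)'=\emptyset$ otherwise.
\end{lemma}

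\begin{proof}
Choose maps $w_j:K\to\I$ whose zero sets increase to $K\setminus G$, and put $\eta(x)=\{0\}\cup\{2^{-j}w_j(x):j\in\w\}$.
\end{proof}

\begin{theorem}\label{t:main}
Let $X$ be a separable metrizable space and $n\in\N$.
\begin{enumerate}
\item $\A_n(X)\cong c_0$ if and only if $X$ is nondegenerate, connected, locally connected and Polish.
\item $\A_\w(X)\cong\Sigma_4$ if and only if $X$ is nondegenerate, connected, locally path-connected and in $\bD^0_3$.
\item Each of $\A_{\w+1}(X)$ and $\HH(X)$ is homeomorphic to $\HH(\I)$ if and only if $X$ is nondegenerate, connected, locally path-connected and coanalytic.
\end{enumerate}
\end{theorem}

\begin{proof}
The model spaces are nondegenerate AR's in the classes $\bP^0_3$, $\bS^0_4$ and $\bP^1_1$, respectively. So the conditions are necessary by Proposition~\ref{p:converse} and Theorem~\ref{t:class}.

For sufficiency, recall that a locally connected Polish space is locally path-connected. By Theorem~\ref{t:class}, each hyperspace belongs to the appropriate class. We check the remaining hypothesis of Corollary~\ref{c:crit}.

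(1) Let $C\subset K$ be in $\bP^0_3$. Write $K\setminus C=\bigcup_kG_k$, where the $G_k$ are $G_\delta$-sets and each occurs infinitely often. Let $\eta_k$ correspond to $G_k$ by Lemma~\ref{l:Gdelta}, and let $\xi$ be the coded sum. By~\eqref{e:count}, $\xi(x)'=\{0\}$ for $x\in C$, and $\xi(x)'$ is infinite otherwise.

(2) Let $C\subset K$ be in $\bS^0_4$. By Fact~\ref{f:dec}, there are $G_\delta$-sets $G_k$ such that $x\in C$ exactly when $x$ lies in only finitely many of them. For the corresponding coded sum, $\xi(x)'$ is finite exactly when $x\in C$.

(3) Let $C\subset K$ be coanalytic. Take a map $\eta:K\to\K(\I)$ with $\eta^{-1}(\HH(\I))=C$, and put $\eta_k=\eta$ for all $k$. Then $\xi(x)$ is infinite, and it is countable exactly when $x\in C$.

In each case the hyperspace is an absorbing AR for its class. This includes $\HH(\I)$ itself, so Fact~\ref{f:unique} completes the proof.
\end{proof}

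If $X$ is a nondegenerate Peano continuum, then $\K(X)$ is a Hilbert cube. The same proof and the second part of Fact~\ref{f:unique} then answer the question in~\cite[Remark 9.6]{BKO}.

\begin{corollary}
For every nondegenerate Peano continuum $X$ and every $n\in\N$, the set $\A_n(X)$ is a $\bP^0_3$-absorber in $\K(X)$, and
$$(\K(X),\A_n(X))\cong(\K(\I),\A_1(\I)).$$
\end{corollary}

\begin{remark}
The three descriptive conditions are different even among connected, locally path-connected spaces. For $X=(\Q\times\R)\cup(\R\times\Q)$ we get $\A_\w(X)\cong\Sigma_4$, but $\A_n(X)\not\cong c_0$. The space $c_0$ is not in $\bS^0_3$, so $\HH(c_0)\cong\HH(\I)$, but $\A_\w(c_0)\not\cong\Sigma_4$.
\end{remark}

\section{Hyperspaces of copies of a countable compactum}\label{s:types}

For $1\le\alpha<\w_1$ and $n\in\N$, let
$$\HH_{\alpha,n}(X)=\{A\in\K(X):|A^{(\alpha)}|=n\},$$
where $A^{(\alpha)}$ is the $\alpha$-th derived set. By the Mazurkiewicz--Sierpi\'nski theorem, this is the set of copies of $[0,\w^\alpha\cdot n]$ in $X$, and every infinite countable compactum has exactly one of these types. If $\alpha=\lambda+k$, where $k\in\w$ and $\lambda$ is zero or a limit ordinal, we write $2\alpha=\lambda+2k$. Put
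$$\C_{\alpha,1}=\bP^0_{2\alpha+1},\qquad\C_{\alpha,n}=D_2(\bP^0_{2\alpha+1})\quad\text{for }n\ge2.$$
We use two results of~\cite[Part II]{CDKR}.
\begin{enumerate}
\item[(a)] $\HH_{\alpha,n}(\I^\w)\in\C_{\alpha,n}$.
\item[(b)] If $\lambda$ is a countable limit ordinal and $G\subset2^\w$ is in $\bP^0_\lambda$, then there is a map $\theta:2^\w\to\K(2^\w)$ such that $|\theta(y)^{(\lambda)}|=1$ for $y\in G$, and $\theta(y)^{(\lambda)}=\emptyset$ otherwise~\cite[Theorem II.25]{CDKR}.
\end{enumerate}
The next lemma lets us replace the 0-dimensional domain in (b) by an arbitrary compactum.

\begin{lemma}\label{l:transfer}
Let $\pi:2^\w\to K$ be a continuous surjection, and let $\theta:2^\w\to\K(2^\w)$ be a map. Let $s(x)$ be the lexicographically least point of $\pi^{-1}(x)$. There is a map $\eta:K\to\K(\I)$ with $\eta(x)'\cong\theta(s(x))$ for all $x\in K$.
\end{lemma}

\begin{proof}
Write $[u]$ for the cylinder of a binary word $u$. For words $u,v$ of length $l\ge1$, let $O_{u,v}=\emptyset$ if $\theta(y)\cap[v]=\emptyset$ for all $y\in[u]$. Otherwise, let $O_{u,v}$ be the open set of those $x\in K$ which are at distance less than $1/l$ from $\pi([u])$ and lie outside $\pi([u^*])$ for every word $u^*$ of length $l$ lexicographically below $u$. Then
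\begin{equation}\label{e:branch}
\forall l\ (x\in O_{y|l,z|l})\iff y=s(x)\text{ and }z\in\theta(y).
\end{equation}
By interleaving, identify pairs of binary words of length $l$ with words of length $2l$ in the letters $\pm1$. For a word $t$ of positive even length, choose a map $w_t:K\to\I$ which is positive exactly on $O_t$. For $t$ of odd length, let $w_t\equiv1$. Put $W_t=\prod_{1\le j\le|t|}w_{t|j}$.

Let $T$ be the set of all finite and infinite words in $\pm1$. Padding finite words with zeros makes $T$ a compact subset of $\{-1,0,1\}^\N$ in which the finite words are isolated. The function
$$p(t,x)=\frac12+\sum_{1\le j\le|t|}t_j\,3^{-j}\,W_{t|j}(x)$$
is continuous on $T\times K$. So $\eta(x)=p(T\times\{x\})$ defines a map $K\to\K(\I)$.

Fix $x$. Let $T_x$ be the closed set of words $t$ such that $W_{t|j}(x)>0$ for all finite $j$ with $1\le j\le|t|$. Replacing a word by its longest initial segment in $T_x$ does not change $p(t,x)$. For $t\in T_x$, each term of the series is at least twice as large in absolute value as the sum of all later terms. Hence the tail starting at place $j$ has the sign of $t_j$. Comparing two words at their first difference, we see that $p(\cdot,x)$ is injective on $T_x$. Thus $\eta(x)\cong T_x$. The derived set of $T_x$ consists of its infinite words, and by~\eqref{e:branch} it is a copy of $\theta(s(x))$.
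\end{proof}

\begin{lemma}\label{l:alpha}
For every $\bP^0_{2\alpha}$-subset $G$ of a compactum $K$ there is a map $\eta:K\to\K(\I)$ such that $|\eta(x)^{(\alpha)}|=1$ for $x\in G$, and $\eta(x)^{(\alpha)}=\emptyset$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, with a successor step as in~\cite{CM}. The case $\alpha=1$ is Lemma~\ref{l:Gdelta}. If $G\in\bP^0_{2\alpha+2}$, write $G=\{x:\exists^\infty k\ (x\in G_k)\}$ with $G_k\in\bP^0_{2\alpha}$. Let $\xi$ be the coded sum of the maps obtained for the $G_k$. Apart from $0$, the set $\xi(x)^{(\alpha)}$ has just one point in $u_{2k}(\I)$ for each $k$ with $x\in G_k$. So $\eta=\xi$ works for $\alpha+1$.

If $\alpha$ is a limit ordinal, take a continuous surjection $\pi:2^\w\to K$, apply (b) to $\pi^{-1}(G)$, and use Lemma~\ref{l:transfer}. Since $1+\alpha=\alpha$, we get $\eta(x)^{(\alpha)}\cong\theta(s(x))^{(\alpha)}$.
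\end{proof}

\begin{theorem}\label{t:types}
Let $X$ be a nondegenerate, connected, locally connected Polish space. Then $\HH_{\alpha,n}(X)$ is a $\C_{\alpha,n}$-absorbing AR. Consequently, for two such spaces $X$ and $Y$,
$$\HH_{\alpha,n}(X)\cong\HH_{\beta,m}(Y)\iff\alpha=\beta\ \text{ and }\ \min\{n,2\}=\min\{m,2\}.$$
\end{theorem}

\begin{proof}
Embed $X$ in $\I^\w$. Then $\K(X)$ is a $G_\delta$-subset of $\K(\I^\w)$, so $\HH_{\alpha,n}(X)\in\C_{\alpha,n}$ by (a).

Let $C\subset K$ belong to $\C_{\alpha,n}$. Write $C=E\setminus E^*$ with $E,E^*\in\bP^0_{2\alpha+1}$, where $E^*=\emptyset$ if $n=1$. By Fact~\ref{f:dec}, split $K\setminus E$ and $K\setminus E^*$ into countably many disjoint $\bP^0_{2\alpha}$-sets each. Form the coded sum $\xi$ of the following maps:
\begin{itemize}
\item for each piece of $K\setminus E$, its map from Lemma~\ref{l:alpha}, repeated infinitely often;
\item for each piece of $K\setminus E^*$, its map from Lemma~\ref{l:alpha}, repeated $n-1$ times;
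\item for each $\gamma<\alpha$, a constant map whose value has a one-point $\gamma$-th derived set, repeated infinitely often.
\end{itemize}
The constant maps ensure that $0\in\xi(x)^{(\alpha)}$, and they contribute no other point to this set. So $\xi(x)^{(\alpha)}$ is infinite for $x\notin E$, has one point for $x\in E\cap E^*$, and has $n$ points for $x\in C$. Corollary~\ref{c:crit} now applies.

The last assertion follows from Fact~\ref{f:unique}, because a $\C$-absorbing space in $\C$ determines $\C$ as the class of spaces homeomorphic to its closed subsets.
\end{proof}

In contrast to Theorem~\ref{t:main}, we do not claim that $X$ has to be Polish for the conclusion of Theorem~\ref{t:types} to hold.

\section{Hyperspaces with prescribed points}\label{s:pointed}

For a finite set $F\subset X$ and a point $p\in X$, put
\begin{gather*}
\K(X)^F=\{A\in\K(X):F\subset A\},\qquad\A_n(X)^F=\A_n(X)\cap\K(X)^F,\\
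\A_1(X,\{p\})=\{A\in\K(X):A'=\{p\}\}.
\end{gather*}
In~\cite[Theorem 11.1]{BKO}, the last two spaces are identified with $c_0$ when $X$ is a Peano continuum and $p\in F$ is an interior point of an arc.

\begin{theorem}
Let $X$ be nondegenerate, connected and locally path-connected.
\begin{enumerate}
\item If $X$ is Polish, then $\A_n(X)^F\cong c_0$ for every finite $F\subset X$ and $n\in\N$.
\item If $X\in\bP^0_3$, then $\A_1(X,\{p\})\cong c_0$ for every $p\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first space is closed in $\A_n(X)$, so it is in $\bP^0_3$. The second is in $\bP^0_3$ by Lemma~\ref{l:upper}. In (2), put $F=\{p\}$.

The map $A\mapsto A\cup F$ is a 1-Lipschitz retraction of $\K(X)$ onto $\K(X)^F$ which preserves finiteness. Hence $\K(X)^F$ is an AR in which the finite sets are homotopy dense. If $f$ takes values in $\K(X)^F$, then Lemma~\ref{l:anchor} remains true with $\Phi$ replaced by $\Phi\cup F$. All approximations in the proofs of Theorems~\ref{t:AR} and~\ref{t:univ} are then made within $\K(X)^F$. Using the coded sum from the proof of Theorem~\ref{t:main}(1), we obtain (1).

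For (2), parametrize an arc starting at $p$ by an embedding $\gamma:\I\to X$ with $d(p,\gamma(t))\le t$. In the proofs of Theorem~\ref{t:AR}(1) and Theorem~\ref{t:univ}, replace the map from Lemma~\ref{l:graft} by
$$g(y)=\Phi(y)\cup\gamma\bigl(e_{\e(y)}(\xi(y))\bigr).$$
Again $d_H(g,f)<2\e$, and $g(y)'=\{p\}$ exactly when $\xi(y)'=\{0\}$. A constant $\xi$ with this property gives homotopy density, and the coded sum just mentioned gives strong universality. The proof of injectivity is the same, except that there is only one arc. The proofs of Theorem~\ref{t:AR}(2) and (3) use only that the hyperspace consists of countable sets and that its infinite members are homotopy dense. So they apply as well, and Facts~\ref{f:BC} and~\ref{f:unique} finish the proof.
\end{proof}

\end{document}
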